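\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sig}{\sigma}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Uniqueness sets by separation]
{On uniqueness sets of ergodic problems: a proof by separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Mitake and Tran: two solutions of a convex ergodic Hamilton--Jacobi equation are ordered as soon as their averages against all Mather measures are.
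The proof tests one solution with a perturbed mollification of the other, and then applies the Hahn--Banach theorem.
It involves neither auxiliary equations nor minimizing curves, and it covers degenerate viscous equations as well.
\end{abstract}

\maketitle

\section{Introduction}
Let $\T^n=\R^n/\mathbb{Z}^n$, and consider a Hamiltonian $H\in C(\T^n\times\R^n)$ with the following properties.
\begin{itemize}
\item[(H1)] $H(x,\cdot)$ is convex for each $x\in\T^n$.
\item[(H2)] $H(x,p)/|p|\to+\infty$ as $|p|\to\infty$, uniformly in $x\in\T^n$.
\end{itemize}
By \cite{LPV}, the ergodic problem $H(x,Dw)=c$ is solvable in the viscosity sense for exactly one constant $c$. After subtracting $c$ from $H$, the problem reads
\[
{\rm (E)}\qquad H(x,Dw)=0\qquad\text{in }\T^n.
\]

Solutions of (E) need not be unique, even modulo constants, so one looks for data that determine them.
In weak KAM theory, such data are the values on the Aubry set or on the Mather set (see \cite{FaB,FS,DFIZ}).
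Mitake and Tran \cite{MT} proved that averages against Mather measures are enough to order two solutions, and they extended this to degenerate viscous equations.

The aim of this note is to derive both of their uniqueness theorems directly from the definition of viscosity solutions.

\subsection{Setting and main result}
Let $L(x,v)=\sup_{p\in\R^n}(p\cdot v-H(x,p))$ be the Lagrangian.
Under (H1)--(H2), $L$ is continuous, it is superlinear in $v$ uniformly in $x$, and
\begin{equation}\label{legendre}
H(x,p)=\max_{v\in\R^n}\big(p\cdot v-L(x,v)\big).
\end{equation}
Denote by $\cF$ the set of \textit{holonomic measures}. These are the Radon probability measures $\mu$ on $\T^n\times\R^n$ such that $|v|$ is $\mu$-integrable and
\[
\int v\cdot D\phi(x)\,d\mu(x,v)=0\qquad\text{for all }\phi\in C^1(\T^n).
\]

\begin{defn}[Mather measures]
A Mather measure is a minimizer of $\mu\mapsto\int L\,d\mu$ over $\cF$. We write $\widetilde\cM$ for the set of Mather measures.
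\end{defn}

We do not assume that minimizers exist or that the minimum is zero, as both facts come out of the proof.

\begin{thm}\label{thm:main}
Assume {\rm (H1)--(H2)}.
Let $w_1,w_2\in C(\T^n)$ be a viscosity subsolution and a viscosity supersolution of {\rm (E)}, respectively.
Then some $\mu\in\widetilde\cM$ satisfies
\[
\int (w_1-w_2)\,d\mu=\max_{\T^n}\,(w_1-w_2).
\]
In particular, if $\int w_1\,d\mu\le\int w_2\,d\mu$ for every $\mu\in\widetilde\cM$, then $w_1\le w_2$ in $\T^n$.
\end{thm}

This contains \cite[Theorem 1.1]{MT}, where $w_1,w_2$ are solutions and $H$ is of class $C^2$ and obeys an extra growth condition involving $D_xH$.
Let $\cM\subset\T^n$ be the closure of the union of the supports of the projected Mather measures.
The classical uniqueness property of $\cM$ follows at once.

\begin{cor}
Assume {\rm (H1)--(H2)}. Two viscosity solutions of {\rm (E)} that agree on $\cM$ agree on $\T^n$.
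\end{cor}

\subsection{Earlier proofs and the present one}
We know of two earlier routes to the result, and both obtain $\mu$ as a limit of measures built for the purpose.
In \cite{MT}, these measures come from the nonlinear adjoint method of \cite{Ev}.
One solves two regularized Cauchy problems and an adjoint equation, and one needs a uniform gradient bound and a vanishing viscosity estimate.
In weak KAM theory, one averages along a backward calibrated curve of $w_2$.
The closest result of this type that we know is \cite[Lemma 4.1]{CFZZ}, which also looks at the maximum points of a difference of two functions.
This second route is short once calibrated curves are available.
Their existence, however, rests on the optimal control formula for viscosity solutions and on the existence of action minimizers, and it is specific to first order equations.

Our proof needs none of these tools.
It shows that no $\phi\in C^1(\T^n)$ is a strict subsolution at every maximum point of $w_1-w_2$.
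By \eqref{legendre}, this says that a certain open convex set misses a certain linear space, and a separating functional is the required measure.

Both ingredients have precedents.
Taking a convex combination with a strict subsolution is the device of Ishii \cite{I87}; see \cite[Section 2]{Z} for a version with smooth approximations.
Mather measures were obtained from convex duality by Gomes \cite{G} and by Ishii, Mitake and Tran \cite{IMT}.
What we add is the observation that the two fit together when the duality is carried out \emph{only over the set where $w_1-w_2$ is maximal}.

Theorem \ref{thm:main} is proved in Section \ref{sec:first}.
In Section \ref{sec:viscous}, the same argument gives the second order theorem of \cite{MT}.

\section{Uniqueness set in the first order case}\label{sec:first}
We fix a standard mollifier $\rho^\del\ge0$ supported in $\{|x|\le\del\}$, and identify functions on $\T^n$ with periodic functions on $\R^n$.

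\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $K$ be the compact set of maximum points of $w_1-w_2$.

\smallskip
\noindent\textit{Step 1: smoothing.}
As $H$ is coercive, the subsolution $w_1$ is Lipschitz and satisfies $H(x,Dw_1)\le0$ almost everywhere (see \cite[Chapter II]{BCD}).
By Jensen's inequality and the local uniform continuity of $H$,
\[
H\big(x,D(\rho^\del*w_1)(x)\big)\le\int\rho^\del(x-y)\,H(x,Dw_1(y))\,dy\le o(1)
\]
as $\del\to0$, uniformly in $x$. Hence there are $\psi_k\in C^\infty(\T^n)$ with
\begin{equation}\label{approx}
\psi_k\to w_1\ \text{ uniformly},\qquad H(x,D\psi_k)\le k^{-2}\ \text{ in }\T^n.
\end{equation}
For any $\mu\in\cF$, \eqref{legendre} and \eqref{approx} give $\int L\,d\mu=\int(L-v\cdot D\psi_k)\,d\mu\ge-k^{-2}$. Therefore
\begin{equation}\label{lower}
\int L\,d\mu\ge0\qquad\text{for all }\mu\in\cF.
\end{equation}

\smallskip
\noindent\textit{Step 2: testing.}
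Given $\phi\in C^1(\T^n)$, put $\phi_k=(1-\frac1k)\psi_k+\frac1k\phi$, and let $x_k$ be a maximum point of $\phi_k-w_2$.
The supersolution property of $w_2$, (H1) and \eqref{approx} yield
\begin{equation}\label{test}
0\le H(x_k,D\phi_k(x_k))\le\frac1{k^2}+\frac1k\,H(x_k,D\phi(x_k)).
\end{equation}
Thus $H(x_k,D\phi(x_k))\ge-1/k$.
Let $x$ be a limit point of $\{x_k\}$.
Then $H(x,D\phi(x))\ge0$, and $x\in K$ because $\phi_k\to w_1$ uniformly.
By \eqref{legendre}, we conclude that
\[
v\cdot D\phi(x)\ge L(x,v)\qquad\text{for some }(x,v)\in K\times\R^n.
\]

\smallskip
\noindent\textit{Step 3: separation.}
By Step 2, Lemma \ref{lem:sep} below applies to the space $V$ of functions $v\cdot D\phi(x)$, $\phi\in C^1(\T^n)$.
It provides $\mu\in\cF$, concentrated on $K\times\R^n$, with $\int L\,d\mu\le0$.
This is a Mather measure by \eqref{lower}, and $w_1-w_2$ equals its maximum $\mu$-almost everywhere.
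\end{proof}

\begin{lem}\label{lem:sep}
Let $K\subset\T^n$ be nonempty and compact, and set $Z=K\times\R^n$.
Let $V\subset C(Z)$ be a linear space of functions of at most linear growth in $v$.
Suppose that no $f\in V$ satisfies $f<L$ on all of $Z$.
Then there is a Radon probability measure $\mu$ on $Z$ such that
\[
\int|v|\,d\mu<\infty,\qquad\int L\,d\mu\le0,\qquad\int f\,d\mu=0\quad\text{for all }f\in V.
\]
\end{lem}

\begin{proof}
Set $\omega=1+|L|$.
Let $E$ be the space of $f\in C(Z)$ for which $f/\omega$ vanishes at infinity, with the norm $\sup_Z|f|/\omega$.
Since $L$ is superlinear, $E$ contains $V$ and all bounded continuous functions. The set
\[
U=\{f\in E\,:\,f<L\text{ on }Z\}
\]
is nonempty, convex and disjoint from $V$.
It is also open. Indeed, for $f\in U$, the function $(L-f)/\omega$ is continuous, positive and tends to $1$ at infinity, so its infimum is positive.

By the Hahn--Banach theorem, there is a nonzero $\Lambda\in E^*$ with $\Lambda=0$ on $V$ and $\Lambda\le0$ on $U$.
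If $f\in U$ and $0\le g\in E$, then $f-tg\in U$ for all $t>0$, which forces $\Lambda g\ge0$.
The map $f\mapsto f/\omega$ is an isometry of $E$ onto $C_0(Z)$.
So, by the Riesz theorem, $\Lambda$ is integration against a nonzero Radon measure $\mu\ge0$ with $\int\omega\,d\mu<\infty$.
In particular, $|v|$ is integrable, and we may normalize $\mu(Z)=1$.
Finally, $\min\{L,k\}-1/k\in U$ for every $k\ge1$, and letting $k\to\infty$ gives $\int L\,d\mu\le0$.
\end{proof}

\section{Generalization: the degenerate viscous case}\label{sec:viscous}
We turn to the second order ergodic problem, again with the ergodic constant normalized to zero:
\[
{\rm (VE)}\qquad G[w]:=H(x,Dw)-\tr\big(A(x)D^2w\big)=0\qquad\text{in }\T^n.
\]
Besides (H1)--(H2), we make two assumptions.
\begin{itemize}
\item[(H3)] For some constant $C_0>0$, we have $H+C_0\ge1$, and $\log(H(x,p)+C_0)$ is Lipschitz in $x$, uniformly in $p$.
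\item[(H4)] $A=\sig\sig^T$ for a Lipschitz map $\sig:\T^n\to\R^{n\times n}$.
\end{itemize}
The hypotheses of \cite[Theorem 4.1]{MT} imply these.
They include (H1) and the bounds
\[
H(x,p)\ge C^{-1}|p|^\gamma-C,\qquad|D_xH(x,p)|\le C(1+|p|^\gamma)
\]
for some $\gamma>1$, which give (H2), and (H3) with $C_0=C+1$.
They also require $A$ to be symmetric, nonnegative and of class $C^2$.
The square root of such a matrix field is Lipschitz (\cite[Theorem 5.2.3]{SV}), so (H4) holds.

For $\phi\in C^2(\T^n)$, write $\cL\phi(x,v)=v\cdot D\phi(x)-\tr(A(x)D^2\phi(x))$. Then \eqref{legendre} becomes
\begin{equation}\label{legendre2}
G[\phi](x)=\max_{v\in\R^n}\big(\cL\phi(x,v)-L(x,v)\big).
\end{equation}

\begin{defn}[Generalized Mather measures]
Let $\cF_V$ consist of the Radon probability measures $\mu$ on $\T^n\times\R^n$ with $\int|v|\,d\mu<\infty$ and $\int\cL\phi\,d\mu=0$ for all $\phi\in C^2(\T^n)$.
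The minimizers of $\int L\,d\mu$ over $\cF_V$ are the generalized Mather measures. They form the set $\widetilde\cM_V$.
\end{defn}

\begin{thm}\label{thm:viscous}
Assume {\rm (H1)--(H4)}.
Let $w_1,w_2\in C(\T^n)$ be a viscosity subsolution and a viscosity supersolution of {\rm (VE)}, respectively.
Then some $\mu\in\widetilde\cM_V$ satisfies
\[
\int(w_1-w_2)\,d\mu=\max_{\T^n}\,(w_1-w_2).
\]
In particular, if $\int w_1\,d\mu\le\int w_2\,d\mu$ for every $\mu\in\widetilde\cM_V$, then $w_1\le w_2$ in $\T^n$.
\end{thm}

\begin{proof}
Let $K$ be the set of maximum points of $w_1-w_2$.
Lemma \ref{lem:smooth} below gives smooth functions $\psi_k\to w_1$ uniformly, with $G[\psi_k]\le k^{-2}$.
By \eqref{legendre2}, every $\mu\in\cF_V$ satisfies $\int L\,d\mu=\int(L-\cL\psi_k)\,d\mu\ge-k^{-2}$, and so $\int L\,d\mu\ge0$.

For $\phi\in C^2(\T^n)$, define $\phi_k$ and $x_k$ as in Step 2 above.
Since $G$ is convex, we have, as in \eqref{test},
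\[
0\le G[\phi_k](x_k)\le\frac1{k^2}+\frac1k\,G[\phi](x_k).
\]
A limit point $x$ of $\{x_k\}$ lies in $K$ and satisfies $G[\phi](x)\ge0$.
Hence $\cL\phi(x,v)\ge L(x,v)$ for some $v$.
Lemma \ref{lem:sep}, with $V=\{\cL\phi:\phi\in C^2(\T^n)\}$, now yields $\mu\in\cF_V$ concentrated on $K\times\R^n$ with $\int L\,d\mu\le0$.
This measure belongs to $\widetilde\cM_V$ and has the required property.
\end{proof}

It remains to smooth the subsolution.
For Lipschitz functions, approximations of this kind appear in \cite{MT17} (scalar diffusion) and \cite[Appendix B]{GMT}.
We give a direct proof for continuous subsolutions, so that no regularity theory for (VE) is needed.
It combines the sup-convolution technique (see \cite{CIL,I95}) with Krylov's idea of shaking the coefficients \cite{K}.
The sup-convolution is an approximate subsolution even when the coefficients are evaluated at a nearby point, and for this reason mollifying it creates no commutator.

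\begin{lem}\label{lem:smooth}
Assume {\rm (H1)--(H4)}, and let $w\in C(\T^n)$ be a viscosity subsolution of {\rm (VE)}.
Then there are $\psi^\ep\in C^\infty(\T^n)$ and $r_\ep\to0$ such that $G[\psi^\ep]\le r_\ep$ in $\T^n$ and $\psi^\ep\to w$ uniformly as $\ep\to0$.
\end{lem}

\begin{proof}
Below, $C$ denotes constants depending only on $H$, $\sig$ and $\|w\|_\infty$.
For $0<\ep<1$, set
\[
u(x)=\max_{y\in\R^n}\Big(w(y)-\frac{|x-y|^2}{2\ep}\Big).
\]
If $y$ is a maximizer for $x$, then $|x-y|^2\le2\ep(w(y)-w(x))\le4\ep\|w\|_\infty$.
Let $m_\ep$ be the largest oscillation of $w$ between two points at distance at most $2\sqrt{\ep\|w\|_\infty}$. Then $m_\ep\to0$, and
\begin{equation}\label{close}
0\le u-w\le m_\ep,\qquad|x-y|^2\le2\ep m_\ep.
\end{equation}

The function $u$ is periodic, and $u+|\cdot|^2/(2\ep)$ is convex.
So $u$ is Lipschitz and, by Alexandrov's theorem (\cite[Theorem A.2]{CIL}), it has a second order Taylor expansion at almost every point.
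Fix such a point $x$ and a maximizer $y$ for it.
Put $p=Du(x)$ and $X=D^2u(x)\ge-I/\ep$.
Since $u+|\cdot-y|^2/(2\ep)$ is minimal at $x$, we have $p=(y-x)/\ep$.
Expanding the right side of $w(y+\eta)\le u(x+\xi)+|y+\eta-x-\xi|^2/(2\ep)$, we find that, for all $\xi,\eta\in\R^n$,
\begin{equation}\label{expand}
w(y+\eta)\le w(y)+p\cdot\eta+\tfrac12Q(\xi,\eta)+o(|\xi|^2),
\end{equation}
where $Q(\xi,\eta)=X\xi\cdot\xi+\frac2\ep|\xi-\eta|^2$.
As $X+2I/\ep>0$, the minimum of $Q(\cdot,\eta)$ is attained at a point $\xi$ depending linearly on $\eta$.
The minimum value is therefore $Y\eta\cdot\eta$ for a symmetric matrix $Y$.
With this choice of $\xi$, \eqref{expand} says that $(p,Y)$ belongs to the second order superjet of $w$ at $y$. Thus
\begin{equation}\label{jet}
H(y,p)\le\tr(A(y)Y),\qquad Y\eta\cdot\eta\le Q(\xi,\eta)\quad\text{for all }\xi,\eta\in\R^n.
\end{equation}

Now let $|z-x|\le\ep$, and define $s>0$ by $H(z,p)+C_0=s^2(H(y,p)+C_0)$.
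By (H3) and periodicity, $|\log s|\le C\min\{1,|z-y|\}$. Together with (H4), this gives
\[
|s^2-1|+|\sig(z)-s\sig(y)|\le C|z-y|.
\]
Let $e_1,\dots,e_n$ be the standard basis.
We apply \eqref{jet} with $\xi=\sig(z)e_j$ and $\eta=s\sig(y)e_j$, and sum over $j$, to get
\begin{align*}
H(z,p)&\le s^2\tr(A(y)Y)+C_0(s^2-1)\\
&\le\tr(A(z)X)+\frac C\ep|z-y|^2+C|z-y|.
\end{align*}
By \eqref{close}, $|z-y|^2\le2\ep^2+4\ep m_\ep$.
Hence, for almost every $x$ and all $z$ with $|z-x|\le\ep$,
\begin{equation}\label{shaken}
H(z,Du(x))-\tr\big(A(z)D^2u(x)\big)\le r_\ep:=C(\sqrt\ep+m_\ep).
\end{equation}

Finally, let $\psi^\ep=\rho^\ep*u$, which tends to $w$ uniformly by \eqref{close}.
The second difference quotients of $u$ in a direction $\xi$ are bounded below by $-|\xi|^2/\ep$.
Fatou's lemma therefore gives
\[
D^2\psi^\ep(z)\xi\cdot\xi\ge\int\rho^\ep(z-x)\,D^2u(x)\xi\cdot\xi\,dx.
\]
Take $\xi=\sig(z)e_j$ and sum over $j$. With Jensen's inequality for $H(z,\cdot)$ and \eqref{shaken}, we obtain
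\[
G[\psi^\ep](z)\le\int\rho^\ep(z-x)\Big(H(z,Du(x))-\tr\big(A(z)D^2u(x)\big)\Big)\,dx\le r_\ep.
\qedhere
\]
\end{proof}

Define $\cM_V\subset\T^n$ from $\widetilde\cM_V$ in the same way as $\cM$ was defined from $\widetilde\cM$.
Theorem \ref{thm:viscous} then has the following consequence.

\begin{cor}
Assume {\rm (H1)--(H4)}.
A continuous viscosity subsolution of {\rm (VE)} that lies below a continuous viscosity supersolution on $\cM_V$ lies below it on all of $\T^n$.
\end{cor}

\end{document}
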